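\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),font=\normalfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eb}{\mathbf e}
\newcommand{\tb}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\calF}{\mathcal F}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Almost Gorenstein edge rings of bipartite graphs via local duality}
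\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hatasa--Matsushita characterization of bipartite graphs with almost Gorenstein edge rings.
We show by local duality that, for an almost Gorenstein standard graded domain, certain elements of the canonical fractional ideal have all their powers in that ideal up to an explicit degree.
For an edge ring, this keeps an arithmetic progression of lattice points inside the edge cone, and the condition on the graph is read off from one linear inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay standard graded domain.
After a shift of degrees, its canonical module is a fractional ideal $K\supset R$ with no elements of negative degree.
Following Goto, Takahashi, and Taniguchi (\cite{GTT}), one calls $R$ almost Gorenstein if $K/R$ is zero or has as many minimal generators as its multiplicity.
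Higashitani related this property to the $h$-vector $(h_0,\ldots,h_s)$ and proved that it forces $h_s=1$ when $s\ge2$ (\cite[Theorem~4.7]{Hig}).

This paper concerns the edge ring $\kk[G]$ of a bipartite graph $G$.
The earlier results closest to ours are the following:
\begin{itemize}
    \item Hatasa, Kowaki, and Matsushita showed that, for $2$-connected $G$, one has $h_s=1$ exactly when $G$ is matching-covered (\cite{HKM}).
    \item Hatasa attached to such a graph a set $\Fill(G)$ of non-edges and proved that adding them makes the edge ring Gorenstein (\cite{Hat}).
    \item Hatasa and Matsushita determined when $\kk[G]$ is almost Gorenstein (\cite{HM}).
\end{itemize}
Our purpose is to give a simpler proof of the last result.
The terminology is explained in Section~\ref{subsec:edge}.

\begin{thm}[{\cite[Theorem~1.1]{HM}}]\label{thm:main}
    Let $\kk$ be a field and $G$ a $2$-connected bipartite graph with sides $X$ and $Y$.
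    The ring $\kk[G]$ is almost Gorenstein precisely in the following two cases:
    \begin{enumerate}
        \item $G\cong K_{2,m}$ with $m\ge2$.
        \item $G$ is matching-covered, and $N(x)=Y\setminus\{y\}$ and $N(y)=X\setminus\{x\}$ whenever $x\in X$, $y\in Y$, and $\{x,y\}\in\Fill(G)$.
    \end{enumerate}
\end{thm}

The proof in \cite{HM}, the only earlier one we know, rests on Higashitani's theorem, on the first two results listed above, and on a classification of the graphs with $s=1$ taken from \cite{OH99}.
It then obtains necessity from a weighted count of monomials in $K/R$, and sufficiency by following the Hilbert series as the filling edges are added one by one.
We use none of these four results, and neither computation.
The main new step is a general statement with a proof of a few lines.

\begin{thm}[Lemma~\ref{lem:power}]\label{thm:power}
    Let $R$ be an almost Gorenstein standard graded domain over an infinite field, and let $j\ge0$ be such that $K_i=R_i$ for all $i<j$.
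    If $\varphi\in K_j$ and $k\ge0$ satisfies $kj\le s-2$, then $\varphi^k\in K$.
\end{thm}

We apply this twice.
With $j=0$ it shows that $G$ is matching-covered, and with $j=1$ it gives the neighborhood condition in (ii).
For the converse, we cover the monomials of $K/R$ by orthants, one for each minimal generator.
Besides textbook commutative algebra, the only outside input is the classical description of $\kk[G]$ and its canonical module (Proposition~\ref{prop:classical}).

Several ingredients are borrowed.
The equality \eqref{eq:ulrich} is standard and is also the starting point in \cite[Lemma~2.4]{HM}.
The generators $\one+i\rho(f)$ in our proof of sufficiency come from \cite{HM}, and the orthants are modeled on the normal form in \cite[Lemma~3.2]{HM}.
Lemma~\ref{lem:exchange} is an instance of uncrossing, a standard method of combinatorial optimization (\cite{EG,Fuj}); Hatasa used it in the same two stages for the all-ones vector (\cite[Section~4]{Hat}).

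Section~\ref{sec:prelim} fixes the notation and states the facts we quote.
Section~\ref{sec:main} contains two lemmas, the proof of Theorem~\ref{thm:main}, and an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Almost Gorenstein graded rings}\label{subsec:ag}

Let $R$ be a Cohen--Macaulay standard graded domain of dimension $d$ over $\kk$, with homogeneous maximal ideal $\frakm$ and canonical module $\omega$.
Let $-a$ be the least degree of a nonzero element of $\omega$.
The numerator $h(t)$ of $\Hilb_R(t)=h(t)/(1-t)^d$ has degree $s=d+a$ (\cite[Section~4.4]{BH}).
We write $\mu$ for the minimal number of generators and $e$ for the multiplicity.

Choose $0\ne\tau\in\omega_{-a}$.
Since $\omega$ is torsion-free of rank one, we can form the graded fractional ideal
\[
    K:=\tau^{-1}\omega\cong\omega(-a),\qquad\text{and we put}\quad C:=K/R.
\]
Every degree-preserving embedding $R\to\omega(-a)$ arises from such a $\tau$.
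If $C\neq0$, then $C$ is Cohen--Macaulay of dimension $d-1$ (\cite[Lemma~3.1]{GTT}), and so $\mu(C)\le e(C)$.

\begin{defi}[{\cite[Definition~1.5]{GTT}}]
    The ring $R$ is \textit{almost Gorenstein} if $C=0$ or $\mu(C)=e(C)$.
\end{defi}

The choice of $\tau$ is immaterial, because it affects neither $\mu(C)=\mu(\omega)-1$ nor $\Hilb_C$.
Suppose that $R$ is almost Gorenstein, $C\ne0$, and $\kk$ is infinite.
Let $Q=(\theta_1,\ldots,\theta_{d-1})$ be generated by a linear system of parameters of $C$.
Then $\dim_\kk C/QC=e(C)=\mu(C)=\dim_\kk C/\frakm C$, so
\begin{equation}\label{eq:ulrich}
    \frakm C=QC.
\end{equation}

\subsection{Bipartite edge rings}\label{subsec:edge}

From now on, $G$ is a finite simple $2$-connected bipartite graph on $V=X\sqcup Y$, and $N(\cdot)$ denotes the set of neighbors.
For $z\in\ZZ^V$ and $A\subset V$, write $z(A):=\sum_{v\in A}z_v$.
Put $\Lambda:=\{z\in\ZZ^V:z(X)=z(Y)\}$, graded by $\deg z:=z(X)$.
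For a pair $f=\{x,y\}$ with $x\in X$ and $y\in Y$, put $\rho(f):=\eb_x+\eb_y$.
The vectors $\rho(e)$ of the edges $e$ generate a monoid $S\subset\Lambda$, and the \textit{edge ring} $\kk[G]$ is spanned by the monomials $\tb^z$ with $z\in S$.

Call a set $\emptyset\ne U\subsetneq V$ \textit{closed} if $N(U\cap X)\subset U$, and put
\[
    L_U(z):=z(U\cap Y)-z(U\cap X).
\]
For closed $U$, the value $L_U(\rho(e))$ is $1$ if the edge $e$ has exactly one end in $U$, and $0$ otherwise.
The value $1$ occurs because $G$ is connected.

A nonempty set $T\subset X$ is \textit{acceptable} if $T\cup N(T)$ and its complement both induce connected subgraphs, the latter with at least one edge.
Let $\calF$ consist of the closed sets
\[
    \{y\}\quad(y\in Y),\qquad V\setminus\{x\}\quad(x\in X),\qquad T\cup N(T)\quad(T\subset X\text{ acceptable}).
\]
On $\Lambda$, the first two kinds give the coordinate functions $z_y$ and $z_x$.
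Every $W\in\calF$ and its complement induce connected subgraphs.

\begin{prop}[{\cite{SVV}, \cite[Theorem~1.7]{OH98}, and \cite[Theorem~6.3.5]{BH}}]\label{prop:classical}
    The ring $\kk[G]$ is a normal Cohen--Macaulay domain of dimension $d=|V|-1$, and
    \[
        S=\{z\in\Lambda:L_W(z)\ge0\text{ for all }W\in\calF\}.
    \]
    Its canonical module is spanned by the monomials $\tb^z$ with $z$ in
    \[
        \Omega:=\{z\in\Lambda:L_W(z)\ge1\text{ for all }W\in\calF\},
    \]
    the set of lattice points in the relative interior of the cone spanned by $S$.
\end{prop}

In particular, a point $z\in\Omega$ has positive coordinates.
It also satisfies $L_U(z)\ge1$ for \emph{every} closed $U$, since $L_U$ is non-negative and not identically zero on the cone.

We always take $\tau=\tb^w$, where $w\in\Omega$ has least degree.
Then
\begin{equation}\label{eq:dictionary}
    s=|V|-1-\deg w,\qquad \tb^\alpha\in K\iff w+\alpha\in\Omega.
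\end{equation}
The module $C$ has a monomial basis indexed by $\Omega\setminus(w+S)$, and its minimal generators are indexed by
\[
    \Gamma:=\{p\in\Omega\setminus\{w\}:p-\rho(e)\notin\Omega\text{ for every edge }e\}.
\]
Hence $e(C)$ and $\mu(C)$ do not depend on $\kk$, and we may assume that $\kk$ is infinite.

\begin{defi}[{cf.~\cite{Hat}}]
    The graph $G$ is \textit{matching-covered} if each of its edges lies in a perfect matching.
    In that case, $\Fill(G)$ is the set of non-edges $\{x,y\}$, with $x\in X$ and $y\in Y$, for which there is no acceptable $T\subset X$ with $|N(T)|=|T|+1$, $x\in T$, and $y\notin N(T)$.
\end{defi}

Let $\one\in\ZZ^V$ be the all-ones vector.
Both notions have a known translation in terms of $\Omega$ (cf.~\cite[Section~3]{Hat}).

\begin{lem}\label{lem:translate}
    The graph $G$ is matching-covered if and only if $\one\in\Omega$.
    If so, a non-edge $f$ between $X$ and $Y$ lies in $\Fill(G)$ if and only if $\one+\rho(f)\in\Omega$.
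\end{lem}
\begin{proof}
    The maximum of each $L_W$ on the edge vectors is $1$.
    So $\one\in\Omega$ if and only if $\one-\rho(e)\in S$ for every edge $e$, which says that every edge extends to a perfect matching.
    Now let $\one\in\Omega$ and $f=\{x,y\}$.
    Then $L_W(\one+\rho(f))\le0$ exactly when $L_W(\one)=1$, $x\in W$, and $y\notin W$.
    Such a set $W\in\calF$ must have the form $T\cup N(T)$, and then $L_W(\one)=|N(T)|-|T|$.
\end{proof}

\section{The characterization and its consequences}\label{sec:main}

\subsection{Key lemmas}

The first lemma holds in the general setting of Section~\ref{subsec:ag} and contains Theorem~\ref{thm:power}.

\begin{lem}\label{lem:power}
    Let $R$ be almost Gorenstein with $\kk$ infinite, and let $j\ge0$ be such that $C_i=0$ for all $i<j$.
    Then $K_iK_j\subset K$ whenever $i+j\le s-2$.
    In particular, $\varphi^k\in K$ for all $\varphi\in K_j$ and all $k\ge0$ with $kj\le s-2$.
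\end{lem}
\begin{proof}
    We may assume $C\ne0$.
    Put $M:=R+RK_j\subset K$ and $D:=M/R=RC_j$.
    Let the polynomial ring $P$ in $d-1$ variables act through $\theta_1,\ldots,\theta_{d-1}$.
    In degree $j+1$, equation \eqref{eq:ulrich} reads $R_1C_j=P_1C_j$.
    Hence $D=PC_j$ is a quotient of a finite direct sum of copies of $P(-j)$.
    The functor $H^{d-1}_{P_+}$ is right exact, so $H^{d-1}_\frakm(D)=H^{d-1}_{P_+}(D)$ vanishes in degrees greater than $j-d+1$.

    By graded local duality (\cite[Theorem~3.6.19]{BH}), $\Ext^1_R(D,K)_i$ is dual to $H^{d-1}_\frakm(D)_{a-i}$.
    It is therefore zero when $a-i>j-d+1$, that is, when $i+j\le s-2$.
    For such $i$, the exact sequence
    \[
        \Hom_R(M,K)_i\longrightarrow\Hom_R(R,K)_i=K_i\longrightarrow\Ext^1_R(D,K)_i=0
    \]
    shows that multiplication by any $\xi\in K_i$ extends from $R$ to a map $M\to K$.
    As $M$ and $K$ are fractional ideals, the extension is again multiplication by $\xi$.
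    Thus $\xi K_j\subset K$.
    The last assertion follows by induction on $k$.
\end{proof}

For $j=0$ and $s\ge2$, the lemma makes $K_0$ a finite-dimensional domain over $\kk$.
If $\kk$ is algebraically closed, this gives $h_s=\dim_\kk K_0=1$, which is Higashitani's theorem.

The second lemma moves a point of $\Omega$ one step toward a given facet.
Put $\sigma_v:=\eb_v$ for $v\in X$ and $\sigma_v:=-\eb_v$ for $v\in Y$.
Then $\sigma_u-\sigma_v\in\Lambda$ for all $u,v\in V$.
Moreover, $L_U(\sigma_u-\sigma_v)$ equals $-1$ if $u\in U$ and $v\notin U$, and is non-negative otherwise.

\begin{lem}\label{lem:exchange}
    Let $z\in\Omega$ and $W\in\calF$ satisfy $L_W(z)\ge2$.
    Then $z+\sigma_u-\sigma_v\in\Omega$ for some $u\in W$ and $v\notin W$.
\end{lem}
\begin{proof}
    Call a closed set $U$ \textit{tight} if $L_U(z)=1$.
    Let $U$ and $U'$ be tight, with $U\cap U'\ne\emptyset$ and $U\cup U'\ne V$.
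    Then $U\cap U'$ and $U\cup U'$ are closed, and $L_{U\cap U'}+L_{U\cup U'}=L_U+L_{U'}$, so both are tight.

    Suppose that the lemma fails.
    Then, for all $u\in W$ and $v\notin W$, some tight set contains $u$ and omits $v$.
    Fix $v\notin W$, and let $U$ be maximal among the tight sets that meet $W$ and omit $v$.
    If $W\not\subset U$, the connectedness of $W$ gives an edge $\{u,u'\}$ with $u\in W\setminus U$ and $u'\in W\cap U$.
    Here $u\in X$ because $U$ is closed.
    A tight set $U'$ containing $u$ and omitting $v$ then contains $u'$, so $U\cup U'$ is tight, against maximality.
    Hence every $v\notin W$ is omitted by a tight set containing $W$.

    Now let $U$ be a minimal tight set containing $W$.
    Since $W$ is not tight, the connectedness of $V\setminus W$ gives an edge $\{v,v'\}$ with $v\in U\setminus W$ and $v'\notin U$.
    Again $v'\in X$.
    A tight set $U'\supset W$ omitting $v$ then omits $v'$, so $U\cap U'$ is tight, against minimality.
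\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    \textit{Necessity.}
    Assume that $\kk[G]$ is almost Gorenstein and that (i) fails.

    We first check that $s\ge2$.
    Any $x\in X$ and $y\in Y$ lie on a common cycle.
    If all cycles had length four, $G$ would thus be complete bipartite with no $K_{3,3}$, and (i) would hold.
    So $G$ has a cycle of length $2k\ge6$.
    Extend it to a connected spanning subgraph with $|V|$ edges, and add up their vectors, with weight $1/2$ on the cycle and weight $1$ elsewhere.
    The sum is a point of $\Lambda$ of degree $|V|-k$.
    It lies in $\Omega$, since some edge of the subgraph leaves each closed set.
    Hence $s\ge k-1\ge2$ by \eqref{eq:dictionary}.

    Next we show that $w=\one$.
    Otherwise, exchanging $X$ and $Y$ if necessary, we have $w_x\ge2$ for some $x\in X$.
    Lemma~\ref{lem:exchange} with $W=V\setminus\{x\}$ gives $u\ne x$ with $w+\sigma_u-\eb_x\in\Omega$.
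    Since $w$ has least degree, $u\in X$.
    Lemma~\ref{lem:power} with $j=0$ and $\varphi=t_u/t_x$ now gives $w+k(\eb_u-\eb_x)\in\Omega$ for all $k\ge0$.
    This is impossible, as the $x$-coordinate eventually becomes negative.

    So $G$ is matching-covered by Lemma~\ref{lem:translate}.
    Put $n:=|X|=|Y|$, so that $s=n-1$.
    The only point of $\Omega$ of degree $n$ is $\one$, so $C_0=0$.
    Let $f=\{x,y\}\in\Fill(G)$.
    Then $t_xt_y\in K_1$, and Lemma~\ref{lem:power} with $j=1$ gives $\one+(n-3)\rho(f)\in\Omega$.
    For the closed set $U=\{x\}\cup N(x)$ we obtain
    \[
        1\le L_U\bigl(\one+(n-3)\rho(f)\bigr)=|N(x)|-(n-2).
    \]
    Hence $N(x)=Y\setminus\{y\}$.
    By symmetry $N(y)=X\setminus\{x\}$, and (ii) holds.

    \smallskip
    \textit{Sufficiency.}
    In both cases we write each $z\in\Omega\setminus(w+S)$ as a point $p\in\Gamma$ plus a non-negative integer combination of $d-1$ edge vectors that depend only on $p$.
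    This suffices.
    Indeed, $\Hilb_C(t)$ is then bounded coefficientwise by $\sum_{p\in\Gamma}t^{\deg p-\deg w}/(1-t)^{d-1}$, so either $C=0$ or $e(C)\le|\Gamma|=\mu(C)\le e(C)$.

    In case (i), we may take $X=\{x,x'\}$ and $|Y|=m=d-1$.
    There are no acceptable sets, so $S$ and $\Omega$ consist of the points of $\Lambda$ with non-negative and positive coordinates, respectively.
    Take $w=\one+(m-2)\eb_x$.
    If $z\in\Omega\setminus(w+S)$, then $z_x\le m-2$, and
    \[
        p:=z-\sum_{y\in Y}(z_y-1)\rho(\{x',y\})
    \]
    has $p_x=z_x$, $p_{x'}=m-z_x\ge2$, and $p_y=1$ for $y\in Y$.
    So $p$ is a point of $\Omega\setminus\{w\}$ of least degree, and $p\in\Gamma$.

    In case (ii), we have $w=\one$ and $d-1=2n-2$, where $n=|X|=|Y|$.
    Let $f=\{x,y\}\in\Fill(G)$.
    By (ii), the only closed set that contains $x$ and omits $y$ is $W_f:=\{x\}\cup(Y\setminus\{y\})$, and $L_{W_f}(\one)=n-2$.
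    Hence
    \[
        p_{f,i}:=\one+i\rho(f)\in\Omega\qquad(1\le i\le n-3).
    \]
    These points are distinct.
    They belong to $\Gamma$, because subtracting an edge vector makes some coordinate outside $\{x,y\}$ zero.

    Now let $z\in\Omega\setminus(\one+S)$.
    Some $W\in\calF$ satisfies $1\le L_W(z)<L_W(\one)$.
    Lemma~\ref{lem:exchange} gives $x\in W$ and $y\notin W$ with $\one+\sigma_x-\sigma_y\in\Omega$.
    This point has positive coordinates, so $x\in X$ and $y\in Y$.
    The pair $f=\{x,y\}$ is not an edge, since $W$ is closed.
    Thus $f\in\Fill(G)$ and $W=W_f$.
    The integer $i:=L_W(\one)-L_W(z)$ satisfies $1\le i\le n-3$, and
    \[
        z=p_{f,i}+\sum_{v\in Y\setminus\{y\}}(z_v-1)\rho(\{x,v\})+\sum_{u\in X\setminus\{x\}}(z_u-1)\rho(\{u,y\}).
    \]
    To verify this, note that the two sides agree outside $\{x,y\}$.
    They agree at $x$ because $L_W$ takes the same value on both, and then at $y$ because both lie in $\Lambda$.
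    The $2n-2$ pairs in the sums are edges by (ii), so this is the required expression.
\end{proof}

The $2$-connected case of \cite[Corollary~3.3]{HM} follows at once.

\begin{cor}
    Suppose that $\kk[G]$ is almost Gorenstein with $s\ge2$, and put $q:=|\Fill(G)|$.
    Then $\mu(\omega)=1+(s-2)q$, and $h(t)+qt$ is palindromic.
\end{cor}
\begin{proof}
    Since $s=1$ for $K_{2,m}$, we are in case (ii).
    The proof above shows that $\Gamma$ consists of the points $p_{f,i}$ with $1\le i\le s-2$, which gives $\mu(\omega)$.
    By \eqref{eq:ulrich}, $(1-t)^{d-1}\Hilb_C(t)=q(t+\cdots+t^{s-2})$.
    As $\Hilb_K(t)=t^sh(1/t)/(1-t)^d$ (\cite[Corollary~4.4.6]{BH}), we get $t^sh(1/t)-h(t)=q(t-t^{s-1})$.
\end{proof}

\subsection{An example}

One of the families in \cite{HM} shows that the bound in Theorem~\ref{thm:power} cannot be improved.

\begin{ex}[{cf.~\cite[Example~3.5]{HM}}]
    Join two vertices $x$ and $y$ by $\ell\ge3$ internally disjoint paths of lengths $2k_1+1,\ldots,2k_\ell+1$, where all $k_r\ge1$, and put $f=\{x,y\}$.
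    For $i\ge0$, weight the edges of each path alternately by $(i+1)/\ell$ and $1-(i+1)/\ell$.
    The weighted sum of the edge vectors is $\one+i\rho(f)$, so this point lies in $\Omega$ for $i\le\ell-2$.
    For larger $i$ it does not, since $L_{\{x\}\cup N(x)}$ takes the value $\ell-1-i$ on it.

    Here $s=k_1+\cdots+k_\ell$.
    By Theorem~\ref{thm:power}, an almost Gorenstein edge ring requires $s-2\le\ell-2$, that is, $k_1=\cdots=k_\ell=1$.
    In that case (ii) holds: both ends of a pair in $\Fill(G)$ have degree at least three, so $\Fill(G)=\{f\}$.
    The ring is then almost Gorenstein, and $\varphi=t_xt_y\in K_1$ satisfies $\varphi^{s-2}\in K$ but $\varphi^{s-1}\notin K$.
\end{ex}

\end{document}
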